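\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\wt}{{\rm wt_{SR}}}
\newcommand{\bbeta}{\boldsymbol\beta}

\title{Linearized Reed-Solomon codes have maximum sum-rank distance over any division ring: a proof by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linearized Reed-Solomon codes attain the Singleton bound for the sum-rank metric. Mart\'inez-Pe\~nas proved this over any division ring, for any endomorphism and any derivation, using the theory of zeros of skew polynomials. We prove the same theorem using only Gaussian elimination and the Leibniz rule. The codes are spanned by the iterates of one vector under one operator. A codeword of small weight places that vector in an invariant subspace of small dimension, and the reduced echelon basis of the subspace shows that this is impossible. The proof needs no products or divisions of skew polynomials, no count of zeros and no induction.
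\end{abstract}

\section{Introduction} \label{sec intro}

\textit{Reed-Solomon codes} \cite{reed-solomon} and \textit{Gabidulin codes} \cite{gabidulin} meet the Singleton bound for the Hamming metric and the rank metric, respectively. Both metrics are instances of the \textit{sum-rank metric} \cite{multishot}, and both families are instances of the \textit{linearized Reed-Solomon codes} of Mart\'inez-Pe\~nas \cite{linearizedRS}. The main theorem of that paper, \cite[Theorem 4]{linearizedRS}, states that such a code of length $n$ and dimension $k$ has minimum sum-rank distance $n-k+1$.

The original proof solves the problem for a metric defined by skew polynomials \cite{ore}, and then transfers the solution to the sum-rank metric. It rests on the interpolation and rank theorems of Lam \cite{lam} and Lam and Leroy \cite{lam-leroy}. A footnote in \cite{linearizedRS} points to a shorter route through the \textit{root bound} \cite[Theorem 2.1]{leroy-noncommutative}, which bounds a sum of kernel dimensions by the degree of a skew polynomial. Over fields, Gopi and Guruswami \cite{gopi} recover the construction from the root theory of skew polynomials. Caruso and Durand \cite[Section 1]{caruso-durand} give a complete proof along this route for fields of finite degree over their constants, using the centre of the skew polynomial ring. For finite fields, see also the monograph \cite{monograph}.

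In this work, we replace the theory of zeros by a dimension count. The code is spanned by $\bbeta, \DD(\bbeta), \ldots, \DD^{k-1}(\bbeta)$, for a vector $\bbeta$ of weight $n$ and an operator $\DD$. A non-zero codeword of weight $w$ is a combination of $w$ eigenvectors of $\DD$. These eigenvectors and at most $k-1$ iterates of $\bbeta$ span a $\DD$-invariant subspace containing $\bbeta$. Row reduction shows that no vector of an invariant subspace has weight larger than the dimension of the subspace. Hence $n \leq w+k-1$. The argument applies as it stands to non-commutative division rings, non-surjective endomorphisms, non-zero derivations and centralizers of infinite index.

The ingredients have precedents. The operator $\DD$ is a pseudo-linear transformation in the sense of Jacobson \cite{jacobson}, and Leroy \cite{leroy-pol} related such maps to the evaluation of skew polynomials. Applying an operator to a normalized basis is the classical device of Galois descent. In coding theory it belongs to the study of Galois closed spaces \cite{stichtenoth, giorgetti, jurrius, ravagnani}, whose sum-rank analogues are the support spaces of \cite{supports}. The count $n \leq w+k-1$ is a subspace counterpart of the familiar error-locator argument; compare Boucher's description of the skew weight as the degree of a least common left multiple \cite{boucher}. Our contribution is the direct proof obtained by applying the descent device to all blocks at once, which we have not found in the literature. The statements themselves are not new.

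Section \ref{sec codes} defines the metric and the codes. Section \ref{sec proof} contains the whole proof (Lemma \ref{lemma pivots}, Proposition \ref{prop degree} and Theorem \ref{th main}), and Section \ref{sec comparison} compares it with the shortest earlier route. We state the hypothesis on $\bbeta$ in its now customary form, as linear independence in each block. Appendix \ref{app} checks that this is equivalent to the form used in \cite{linearizedRS}.

\section{Sum-rank metrics and linearized Reed-Solomon codes} \label{sec codes}

In this section, we recall the objects that appear in the theorem.

\subsection{Operators, conjugacy and centralizers} \label{subsec operators}

Throughout, $\FF$ is a division ring, $\sigma$ is a ring endomorphism of $\FF$, and $\delta$ is a $\sigma$-derivation, that is, an additive map with $\delta(ab) = \sigma(a)\delta(b) + \delta(a)b$. In particular, $\sigma(1)=1$ and $\delta(1)=0$.

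\begin{definition}[\textbf{Operators, conjugacy and centralizers \cite{lam-leroy, leroy-pol}}]
For $a,b \in \FF$, set
$$ \DD_a(b) = \sigma(b)a + \delta(b). $$
An element $c \in \FF$ is conjugate to $a$ if $\DD_a(b) = cb$ for some $b \neq 0$. The centralizer of $a$ is $K_a = \{ b \in \FF \mid \DD_a(b) = ab \}$.
\end{definition}

The map $\DD_a$ is additive, sends $0$ to $0$ and $1$ to $a$, and satisfies the Leibniz rule
\begin{equation} \label{eq leibniz}
\DD_a(\lambda b) = \sigma(\lambda)\DD_a(b) + \delta(\lambda) b .
\end{equation}

The statement of the theorem presupposes that conjugacy is an equivalence relation and that $K_a$ is a division subring. For completeness, we check these standard facts. If $\DD_a(b) = cb$ with $b \neq 0$, then (\ref{eq leibniz}) becomes
\begin{equation} \label{eq shift}
\DD_a(\lambda b) = \DD_c(\lambda) b, \quad \textrm{for all } \lambda \in \FF.
\end{equation}
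Thus $\DD_c(b^{-1}) = ab^{-1}$, and $\DD_c(\lambda) = e\lambda$ implies $\DD_a(\lambda b) = e \lambda b$. This gives symmetry and transitivity and, for $a=c=e$, closure of $K_a$ under inverses and products. The rest follows from additivity and $\DD_a(1)=a$.

\subsection{The metric and the codes}

Fix pairwise non-conjugate elements $a^{(1)}, \ldots, a^{(\ell)} \in \FF$ and write $K_i = K_{a^{(i)}}$. Split the positions $1, \ldots, n$ into $\ell$ consecutive blocks of positive sizes $n_1, \ldots, n_\ell$. We regard $\FF^n$ as a left vector space over $\FF$.

\begin{definition}[\textbf{Sum-rank metric \cite{multishot, linearizedRS}}]
The sum-rank weight of $\mathbf{v} \in \FF^n$ is
$$ \wt(\mathbf{v}) = \sum_{i=1}^\ell \dim_{K_i} \langle v_j \mid j \textrm{ in block } i \rangle^R_{K_i}, $$
where $\langle \cdot \rangle^R_{K_i}$ denotes the right span over $K_i$. The minimum sum-rank distance ${\rm d_{SR}}(\CC)$ of a non-zero left subspace $\CC \subseteq \FF^n$ is the least weight of a non-zero vector of $\CC$.
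\end{definition}

Write $a_j = a^{(i)}$ when position $j$ lies in block $i$, and define
$$ \DD : \FF^n \longrightarrow \FF^n, \qquad \DD(\mathbf{v}) = \left( \DD_{a_1}(v_1), \ldots, \DD_{a_n}(v_n) \right). $$
We call a left subspace $\WW \subseteq \FF^n$ \textit{invariant} if $\DD(\WW) \subseteq \WW$. The map $\DD$ is additive, and $\DD(\lambda \mathbf{v}) = \sigma(\lambda) \DD(\mathbf{v}) + \delta(\lambda)\mathbf{v}$ by (\ref{eq leibniz}). So it suffices to check invariance on a spanning set.

\begin{definition}[\textbf{Linearized Reed-Solomon codes \cite{linearizedRS}}] \label{def codes}
Let $\bbeta \in \FF^n$ satisfy $\wt(\bbeta) = n$. In other words, for each $i$, the entries of $\bbeta$ in block $i$ are right linearly independent over $K_i$. For $1 \leq k \leq n$, the linearized Reed-Solomon code $\CC_{L,k} \subseteq \FF^n$ is the left span of
$$ \bbeta, \ \DD(\bbeta), \ \ldots, \ \DD^{k-1}(\bbeta). $$
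\end{definition}

These vectors are the rows of the generator matrix given in \cite[Subsection 3.3]{linearizedRS}.

\section{Invariant subspaces and maximum sum-rank distance} \label{sec proof}

In this section, we bound weights by dimensions of invariant subspaces, and then build such a subspace from a codeword.

\subsection{Weights in an invariant subspace}

\begin{lemma} \label{lemma pivots}
If $\WW \subseteq \FF^n$ is invariant, then $\wt(\mathbf{v}) \leq \dim(\WW)$ for all $\mathbf{v} \in \WW$.
\end{lemma}
\begin{proof}
Take the reduced row echelon basis $(\mathbf{r}_p)_{p \in P}$ of $\WW$, indexed by the set $P$ of pivot positions. Thus $\mathbf{r}_p$ has entry $1$ at $p$ and $0$ at the other pivots, and each $\mathbf{v} \in \WW$ equals $\sum_{p \in P} v_p \mathbf{r}_p$. The vector $\DD(\mathbf{r}_p) \in \WW$ has entry $a_p$ at $p$ and $0$ at the other pivots, so $\DD(\mathbf{r}_p) = a_p \mathbf{r}_p$. At position $j$, this reads
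$$ \DD_{a_j}(r_{p,j}) = a_p r_{p,j}. $$
If $p$ and $j$ lie in different blocks, then $r_{p,j} = 0$ by non-conjugacy. If both lie in block $i$, then $r_{p,j} \in K_i$ by the definition of $K_i$. Hence every entry $v_j = \sum_{p \in P} v_p r_{p,j}$ in block $i$ is a right $K_i$-linear combination of the pivot entries of $\mathbf{v}$ in that block. Summing over the blocks gives $\wt(\mathbf{v}) \leq \# P = \dim(\WW)$.
\end{proof}

\subsection{The minimum distance of linearized Reed-Solomon codes}

\begin{proposition} \label{prop degree}
Let $\bbeta \in \FF^n$ and $\mathbf{c} = \sum_{l=0}^d F_l \DD^l(\bbeta)$, where $F_0, \ldots, F_d \in \FF$ and $F_d \neq 0$. Then
$$ \wt(\bbeta) \leq \wt(\mathbf{c}) + d. $$
\end{proposition}
\begin{proof}
For each $i$, choose a basis of the right $K_i$-span of the entries of $\mathbf{c}$ in block $i$. List all these basis elements as $u_1, \ldots, u_w$, where $w = \wt(\mathbf{c})$. Expanding the entries of $\mathbf{c}$ in these bases gives
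$$ \mathbf{c} = u_1 \mathbf{y}_1 + \cdots + u_w \mathbf{y}_w, $$
where each $\mathbf{y}_s$ is supported on a single block $i$ and has entries in $K_i$. By the definition of $K_i$, we have $\DD(\mathbf{y}_s) = a^{(i)} \mathbf{y}_s$. Let $\WW$ be the left span of the $w+d$ vectors
$$ \mathbf{y}_1, \ \ldots, \ \mathbf{y}_w, \quad \DD^l(\bbeta) \ \ (0 \leq l < d). $$
Since $\mathbf{c} \in \WW$ and $F_d \neq 0$, also $\DD^d(\bbeta) \in \WW$. So $\WW$ contains $\bbeta$ and the image under $\DD$ of each of its generators. Hence it is invariant, and Lemma \ref{lemma pivots} gives $\wt(\bbeta) \leq \dim(\WW) \leq w+d$.
\end{proof}

\begin{theorem}[\textbf{\cite[Theorem 4]{linearizedRS}}] \label{th main}
For $1 \leq k \leq n$, the code $\CC_{L,k}$ has dimension $k$ and
$$ {\rm d_{SR}}(\CC_{L,k}) = n-k+1. $$
No $k$-dimensional left subspace of $\FF^n$ has larger minimum sum-rank distance.
\end{theorem}
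\begin{proof}
By Proposition \ref{prop degree}, a combination of $\bbeta, \ldots, \DD^{k-1}(\bbeta)$ whose coefficients are not all zero has weight at least $n-k+1 > 0$. This gives the dimension and the lower bound. Conversely, any $k$-dimensional subspace contains a non-zero vector whose first $k-1$ entries vanish, and that vector has weight at most $n-k+1$.
\end{proof}

A vector $\bbeta$ of weight $n$ exists whenever each $n_i$ is at most the right dimension of $\FF$ over $K_i$. Thus we also obtain the existence theorem of \cite{linearizedRS}:

\begin{corollary}[\textbf{\cite[Theorem 5]{linearizedRS}}]
If $1 \leq n_i \leq \dim_{K_i}(\FF)$ for all $i$, then $\FF^n$ contains a left linear maximum sum-rank distance code of each dimension $k = 1, \ldots, n$.
\end{corollary}

The two classical cases show what the proof does.

\begin{example}[\textbf{Reed-Solomon and Gabidulin codes}]
Let $\FF$ be a field and $\delta = 0$. If $\sigma = {\rm Id}$ and all $n_i = 1$, then $\DD$ is a diagonal matrix with distinct eigenvalues. The proof of Lemma \ref{lemma pivots} shows that its invariant subspaces are coordinate subspaces, and the $\mathbf{y}_s$ may be taken to be the unit vectors on the support of $\mathbf{c}$. If instead $\ell = 1$ and $a^{(1)} = 1$, then $\DD$ applies $\sigma$ to each entry. The proof then shows that an invariant subspace has a basis over the fixed field of $\sigma$, and the $\mathbf{y}_s$ span the rank support of $\mathbf{c}$.
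\end{example}

\section{Comparison with the proof by the root bound} \label{sec comparison}

In this section, we identify the steps that have been removed. For a non-zero skew polynomial $F = \sum_l F_l x^l$, write $F^{\DD_a} = \sum_l F_l \DD_a^l$. The root bound \cite[Theorem 2.1]{leroy-noncommutative} states that
\begin{equation} \label{eq root bound}
\sum_{i=1}^\ell \dim_{K_i} \ker \left( F^{\DD_{a^{(i)}}} \right) \leq \deg(F).
\end{equation}
Theorem \ref{th main} follows quickly from (\ref{eq root bound}), but the difficulty then lies in (\ref{eq root bound}) itself. The shortest complete proof of this kind that we know over division rings imitates the usual bound on the number of roots of a polynomial. Beyond the facts in Subsection \ref{subsec operators}, it has five steps:
\begin{enumerate}
\item Construct the ring $\FF[x;\sigma,\delta]$, and show that its products correspond to compositions of right $K_i$-linear operators.
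\item Use right Euclidean division to turn a non-zero kernel element into a factorization $F = G(x-b)$.
\item Show that the kernel of $(x-b)^{\DD_{a^{(i)}}}$ has dimension one for one index $i$ and is zero for the others.
\item Induct on the degree, using subadditivity of kernel dimensions under composition.
\item Convert kernel dimensions into the weight of the codeword by the rank-nullity theorem in each block.
\end{enumerate}

Section \ref{sec proof} uses none of these steps. Conjugacy and centralizers enter only through their defining equation $\DD_a(b) = cb$, which is read off from the echelon basis, and the weight of the codeword enters directly as a number of generators. The root bound becomes a consequence: it is the case $\mathbf{c} = \mathbf{0}$ of Proposition \ref{prop degree}, when block $i$ of $\bbeta$ is any finite right independent family in the $i$th kernel (empty blocks being omitted).

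\appendix

\section{The hypothesis in terms of P-independence} \label{app}

This appendix only translates between two ways of stating the hypothesis on $\bbeta$. Nothing in Section \ref{sec proof} depends on it.

Let $\FF[x;\sigma,\delta]$ be the skew polynomial ring \cite{ore}, in which $x\lambda = \sigma(\lambda)x + \delta(\lambda)$. The value $F(b) \in \FF$ is defined by $F = G(x-b) + F(b)$. Elements $b_1, \ldots, b_n$ are distinct and \textit{P-independent} if and only if, for each $j$, some skew polynomial vanishes at every $b_h$ with $h \neq j$ but not at $b_j$ \cite{lam}; this is the definition used in \cite{linearizedRS}. There, the $a^{(i)}$ represent distinct conjugacy classes, the entries of $\bbeta$ are non-zero, and the $n$ elements
$$ b_j = \DD_{a_j}(\beta_j)\beta_j^{-1} $$
are required to be distinct and P-independent, that is, to form a P-basis of their P-closure. The following known equivalence \cite{lam, lam-leroy} shows that Definition \ref{def codes} describes the same codes.

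\begin{proposition}
Let $\bbeta \in \FF^n$ have non-zero entries. Then $b_1, \ldots, b_n$ are distinct and P-independent if and only if $\wt(\bbeta) = n$.
\end{proposition}
\begin{proof}
By (\ref{eq leibniz}), we have $(xH)^{\DD_a} = \DD_a \circ H^{\DD_a}$ for every skew polynomial $H$, and hence $(GH)^{\DD_a} = G^{\DD_a} \circ H^{\DD_a}$ for all $G$ and $H$. The operator $(x-b_j)^{\DD_{a_j}}$ annihilates $\beta_j$. So $F = G(x-b_j) + F(b_j)$ yields the evaluation formula of \cite{lam-leroy, leroy-pol}:
\begin{equation} \label{eq evaluation}
F^{\DD_{a_j}}(\beta_j) = F(b_j)\beta_j.
\end{equation}

Suppose that $\wt(\bbeta) < n$. Then some $\beta_j$, say in block $i$, is a right $K_i$-linear combination of the other entries in that block. By (\ref{eq shift}) with $c = a = a^{(i)}$, every operator $F^{\DD_{a^{(i)}}}$ is right $K_i$-linear. By (\ref{eq evaluation}), any $F$ that vanishes at all $b_h$ with $h \neq j$ therefore vanishes at $b_j$, and the condition fails.

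Conversely, if $\wt(\bbeta) = n$, then $\CC_{L,n} = \FF^n$ by Theorem \ref{th main}. Write the $j$th unit vector as $\sum_{l<n} F_l \DD^l(\bbeta)$. By (\ref{eq evaluation}), $F = \sum_{l<n} F_l x^l$ vanishes at every $b_h$ with $h \neq j$ but not at $b_j$.
\end{proof}

\end{document}
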